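# Unconstrained Guillotine Cutting Is PSPACE-Complete with 50 Item Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Unconstrained Guillotine Cutting Problem (UGC) is the classical two-dimensional version of the Unbounded Knapsack Problem. Copies of given rectangles have to be cut from a sheet by edge-to-edge cuts so that their total profit is maximal. Gilmore and Gomory solved UGC in pseudo-polynomial time sixty years ago. To our knowledge, it has remained open whether the problem is in NP, and whether it is solvable in polynomial time for a fixed number of item types. We prove that UGC is PSPACE-complete, even if there are only 50 types and the question is whether the sheet can be cut without waste. We also show that UGC has no fully polynomial time approximation scheme (FPTAS) unless P = NP, but that it has one as soon as one side of the sheet may be enlarged by a factor $1+\varepsilon$.

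## 1 Introduction

An instance $I$ of the Unconstrained Guillotine Cutting Problem (UGC) is given by a sheet of width $W$ and height $H$ and by $n$ types of rectangular items. Type $j$ has width $w_j$, height $h_j$ and profit $p_j$. All numbers are positive integers written in binary. A guillotine cut splits a rectangle into two rectangles along a horizontal or vertical line. The sheet may be cut recursively, and every resulting piece of size $w_j\times h_j$ earns $p_j$. Neither the number of copies of a type nor the number of cutting stages is limited. We look for the maximum total profit $\mathrm{OPT}(I)$. The decision version asks whether $\mathrm{OPT}(I)$ reaches a given value.

### 1.1 Known Results

Gilmore and Gomory [9, 10] studied UGC as the column generation problem of two-dimensional Cutting Stock. Their dynamic program needs time polynomial in $n$, $W$ and $H$. Further exact algorithms are due to Herz [12], Beasley [4] and Cintra et al. [6], among many others.

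If all items have height $H$, then UGC is the Unbounded Knapsack Problem (UKP). This special case is well understood. It is NP-complete [21], and Lenstra's algorithm [20] solves it in polynomial time for every fixed $n$. Goemans and Rothvoss [11] proved that even one-dimensional Cutting Stock is polynomial for fixed $n$. FPTAS for UKP were given by Ibarra and Kim [13], Lawler [19], and Jansen and Kraft [14].

In two dimensions, the only hardness result we know is the NP-hardness inherited from UKP, which says nothing about fixed $n$. Membership in NP is not clear because a solution may have exponentially many cuts. Tarnowski, Terno and Scheithauer [26] found a polynomial algorithm for one rectangle and its rotated copy. Arslanov, Ashigaliev and Ismail [2] found one for a fixed number of types that form two groups, one with a common width and one with a common height. This covers $n=2$. Pak and Yang [23] showed that tiling with a fixed set of at most $10^6$ rectangles is NP-complete, but their input is an arbitrary simply connected region and there is no guillotine condition.

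Approximation schemes have mainly been studied when every item copy is listed in the input. For guillotine cuts, Abed et al. [1] gave a quasi-polynomial scheme for unit profits and quasi-polynomially bounded numbers, and Khan et al. [18] gave a pseudo-polynomial scheme. Without the guillotine condition, Jansen and Solis-Oba [15] gave a scheme that enlarges one side of the sheet. None of these running times is polynomial in $1/\varepsilon$.

### 1.2 Our Results

We determine the complexity of UGC.

**Theorem 1.** *The decision version of UGC is PSPACE-complete. It remains PSPACE-complete if there are 50 item types, every profit equals the area of the item, and the question is whether $\mathrm{OPT}(I)=WH$. This holds both with and without rotations by 90 degrees.*

Hence there is no polynomial algorithm for $n=50$ unless P = PSPACE. Unless NP = PSPACE, there is also no encoding of optimal solutions that is both short and efficiently checkable. The following corollary contrasts with the theorem of Goemans and Rothvoss.

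**Corollary 2.** *Let 50 item types be given together with demands in binary. Deciding whether all demanded copies can be obtained from one given sheet by guillotine cuts is not in NP, and thus not in P, unless NP = PSPACE.*

The other two results concern approximation. Since UGC has a pseudo-polynomial algorithm, an FPTAS cannot be excluded by the usual argument of strong NP-hardness.

**Theorem 3.** *UGC has no FPTAS unless P = NP.*

**Theorem 4.** *Let $\varepsilon\in(0,\frac12]$ and $\ell:=\lceil\log(2WH\max_jp_j)\rceil$. A solution of profit at least $(1-\varepsilon)\mathrm{OPT}(I)$ for a sheet of size $W\times(1+\varepsilon)H$ can be found with $O\big((n+\ell^{14}/\varepsilon^{9})\log(\ell/\varepsilon)\big)$ arithmetic operations.*

The solution is returned as an acyclic graph in which repeated parts are shared. We have not tried to optimize the exponents.

### 1.3 Techniques

We view a solution bottom-up: two rectangles are glued side by side or on top of each other. If there is no waste, the glued sides must have the same length. We use this equality test to run a counter machine. The digits of the width of a growing rectangle store a state and two counters, and the digits of its height store a second state. Gluing a row on top tests the counters and changes the state in the height. Gluing a column then updates the width. The main task is to exclude all other ways of combining the items, although each is available in unlimited supply. We do this with two families of linear inequalities.

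The number of types depends only on the size of the machine. We show that iterating one Collatz-like map is PSPACE-hard, and this map needs only nine transitions.

For Theorem 4, we first show that a little extra height allows us to rearrange every solution into one of small depth. The algorithm then glues all pairs of known rectangles in rounds and keeps only the narrowest rectangle for each class of heights and profits. Gluing in rounds with one smallest representative per profit class is the technique of Jansen and Kraft [14] for UKP.

## 2 Preliminaries

Logarithms have base 2. Types that do not fit into the sheet are removed. We use the standard bottom-up description of guillotine cutting (see Wang [27]).

**Definition 5.** Every item is a *pattern*. If $P$ and $Q$ are patterns, so are $P\mid Q$ (side by side) and $P/Q$ (stacked). Both have the profit $p(P)+p(Q)$, and their sizes are

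$$w(P\mid Q)=w(P)+w(Q),\qquad h(P\mid Q)=\max\{h(P),h(Q)\},$$
$$w(P/Q)=\max\{w(P),w(Q)\},\qquad h(P/Q)=h(P)+h(Q).$$

A pattern is *feasible* if $w(P)\le W$ and $h(P)\le H$. It is *perfect* if the two parts of every $\mid$ have the same height and the two parts of every $/$ have the same width.

A pattern is thus a binary tree whose leaves are item copies. Its *depth* is the depth of this tree. The order of the two parts of a gluing is irrelevant. The value $\mathrm{OPT}(I)$ is the largest profit of a feasible pattern.

By induction, the total area of the items in $P$ is at most $w(P)h(P)$, with equality if and only if $P$ is perfect. In particular, a feasible pattern has at most $WH$ leaves.

### 2.1 Membership in PSPACE

**Lemma 6.** *The decision version of UGC is in PSPACE.*

*Proof.* A nondeterministic algorithm keeps a stack of at most $\ell$ triples (width, height, profit). In each step it pushes an item or glues the two topmost triples. It rejects if a triple exceeds the sheet, and otherwise accepts as soon as a triple has the required profit. Every stored triple belongs to a feasible pattern and has $O(\ell)$ bits.

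A pattern with $\nu$ leaves can be evaluated with at most $1+\log\nu$ stack entries if the part with more leaves is always evaluated first (cf. [25]). Every feasible pattern can therefore be found. The lemma follows from Savitch's theorem NPSPACE = PSPACE [24]. ∎

## 3 A Small Counter Machine

For an integer $a\ge0$, we define a map on the nonnegative integers by

$$F(z):=\begin{cases}\lfloor z/5\rfloor+a&\text{if } z\equiv4\pmod 5,\\ \lfloor z/5\rfloor&\text{otherwise.}\end{cases}$$

Computing with maps of this kind goes back to Conway [7]. Here, the base-5 digits of $z$ form a queue whose first entry is compared with a threshold. A related simulation of circuits by one sliding threshold rule appears in Joshi et al. [16].

**Lemma 7.** *Fix a language in PSPACE. From an input word, one can compute in polynomial time integers $a,z_0\ge0$ such that the sequence $z_{\theta+1}:=F(z_\theta)$ has the following properties.*

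1. *It reaches $0$ if and only if the word is in the language.*
2. *No $z_\theta$ is congruent to $3$ modulo $5$.*
3. *If it reaches $0$, then the number of $\theta$ with $z_\theta \bmod 5\in\{1,4\}$ is even.*

*Proof.* We pass from a Turing machine to a ring of cells, then to a network of signals, and finally to the digits of $z$.

*Cells.* Take a deterministic one-tape machine that decides the language in polynomial space. Let it work on a circular tape of $2m$ squares, where $m\ge3$ is polynomially bounded, and let it keep its final configuration forever. The state is recorded in the scanned square.

We group the squares into $m$ cells of two squares each. Let $\Sigma$ be the set of possible cell contents. Two consecutive cells with contents $\sigma,\sigma'$ determine the next content $f(\sigma,\sigma')\in\Sigma$ of their two middle squares. (For pairs that cannot occur, $f$ is arbitrary.) We modify $f$ by setting $f(\sigma,\sigma'):=\bot$ if an argument contains the accepting state or equals the new symbol $\bot$. Let $x^0$ be the initial configuration, and let

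$$x_i^{t+1}:=f(x_{i+1}^t,x_{i+2}^t)\qquad(i\in\mathbb Z_m).$$

Until $\bot$ appears, $x^t$ is a rotation of the configuration after $t$ steps. If the machine rejects, $\bot$ never appears. If it accepts, $\bot$ appears and then spreads to all cells.

*Signals.* A *signal* is a tuple $g=(i,\sigma,\sigma',b)\in\mathbb Z_m\times\Sigma^2\times\{1,2\}$. It is *active in round $t$* if $x^t_{i+1}=\sigma$ and $x^t_{i+2}=\sigma'$. Its *output* is $(i,f(\sigma,\sigma'))$. There is a *wire* from a signal to $(i,\sigma,\sigma',b)$ if the output of the former is $(i+1,\sigma)$ or $(i+2,\sigma')$. Since $m\ge3$, no wire is a loop.

For $\sigma\in\Sigma$, exactly two signals with the output $(i,\sigma)$ are active in round $t$ if $x_i^{t+1}=\sigma$, and none is active otherwise. This gives the following property.

> $(*)$ Every signal has $0$, $2$ or $4$ predecessors that are active in round $t$. It has $4$ if and only if it is active in round $t+1$.

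*Times.* Number the signals $1,\dots,N$. Put $\kappa:=3N^2+1$ and $s_g:=g+\kappa g^2+\kappa^2g^3$. A sum $s_g+s_{g'}+s_{g''}$ determines the first three power sums of $g,g',g''$. By Newton's identities, it determines the multiset $\{g,g',g''\}$. The same then holds for sums of two terms.

Let $S:=\max_gs_g$ and $\Lambda:=3S$. A wire $g_1\to g_2$ gets the *delay* $\Lambda+s_{g_2}-s_{g_1}\ge1$. Define

$$\Theta:=\{t\Lambda+s_g : t\ge 0,\ g\text{ is active in round }t\}.$$

We place tokens on the nonnegative integers. For every $g$ active in round $0$, there are four initial tokens on $s_g$. In addition, every $\theta\in\Theta$ sends, for every wire of the network, one token to $\theta+\delta$, where $\delta$ is the delay of the wire. Let $d(\theta)$ be the number of tokens on $\theta$. We claim that

$$d(\theta)=4\ \text{ for }\theta\in\Theta,\qquad d(\theta)\le2\ \text{ for }\theta\notin\Theta.\tag{1}$$

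The open windows $(t\Lambda-S,\,t\Lambda+2S)$ are disjoint and contain $\Theta$ and all tokens. Window $0$ contains only the initial tokens, so (1) holds there. The tokens on a point $(t+1)\Lambda+o$ of window $t+1$ correspond to the triples $(g,g_1,g_2)$ such that $g$ is active in round $t$, $g_1\to g_2$ is a wire, and

$$s_g+s_{g_2}-s_{g_1}=o.$$

There are two cases.

- Let $o=s_{g'}$ for some signal $g'$. Then $\{g,g_2\}=\{g_1,g'\}$. As $g_1\ne g_2$, we get $g=g_1$ and $g_2=g'$. The triples therefore correspond to the active predecessors of $g'$, and (1) follows from $(*)$.
- Otherwise, the point is not in $\Theta$, and every triple satisfies $g_1\notin\{g,g_2\}$. For a second triple $(\bar g,\bar g_1,\bar g_2)$, the multisets $\{g,g_2,\bar g_1\}$ and $\{\bar g,\bar g_2,g_1\}$ are equal. Hence $g_1=\bar g_1$ and $\{g,g_2\}=\{\bar g,\bar g_2\}$. There are at most two triples, and (1) holds again.

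*Digits.* Set

$$z_0:=\sum_{g\text{ active in round }0}4\cdot5^{s_g},\qquad a:=\sum_{\text{wires}}5^{\delta-1},$$

where $\delta$ is the delay of the wire. Both numbers have polynomial length. Let $d_\theta(\theta')$ count the tokens on $\theta'$ that are initial or are sent from a point smaller than $\theta$. We show by induction that

$$z_\theta=\sum_{\theta'\ge\theta}d_\theta(\theta')\,5^{\theta'-\theta}.$$

This is true for $\theta=0$. Suppose that it holds for $\theta$. As delays are positive, $d_\theta(\theta)=d(\theta)\le4$, so $z_\theta\bmod5=d(\theta)$. The map $F$ removes this digit. By (1), it adds $a$ exactly if $\theta\in\Theta$, which accounts for the tokens sent from $\theta$. The formula thus holds for $\theta+1$.

Property 2 now follows from (1). The sequence reaches the fixed point $0$ if and only if $\Theta$ is finite, which is the case if and only if the machine accepts. This is Property 1.

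Finally, let $\Theta$ be finite. Signals are active in pairs, so $|\Theta|$, which is the number of digits $4$, is even. All points of $\Theta$ send equally many tokens, so the total number of tokens is even too. The only odd value of $d$ is $1$, and it therefore occurs an even number of times. This proves Property 3. ∎

We evaluate $F$ with the usual division and transfer loops of a counter machine [22]. The machine has the states $1,2,3,4$ and a counter vector $c=(X,Y)\in\mathbb Z_{\ge0}^2$. An edge $e$ may be taken if $c$ satisfies its guard, and then $\Delta_e$ is added to $c$.

| Edge $e$ | Guard | $\Delta_e$ |
|---|---|---|
| $1\to2$ | none | $(0,0)$ |
| $2\to1$ | $X\ge5$ | $(-5,1)$ |
| $1\to4$ | $X=0$ | $(0,0)$ |
| $1\to3$ | $X=1$ | $(-1,0)$ |
| $2\to3$ | $X=2$ | $(-2,0)$ |
| $2\to4$ | $X=4$ | $(-4,a)$ |
| $3\to4$ | none | $(0,0)$ |
| $4\to3$ | $Y\ge1$ | $(1,-1)$ |
| $4\to1$ | $Y=0$ | $(0,0)$ |

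Note that there are no loops and that an edge is determined by its ordered pair of states. Let

$$U:=\max\{z_0,2a,5\},\qquad T:=4U^2.$$

A run is *accepting* if it leads from state $1$ with counters $(z_0,0)$ to state $1$ with counters $(0,0)$.

**Lemma 8.** *If there is an accepting run, then $(z_\theta)$ reaches $0$. If $(z_\theta)$ reaches $0$, then there is an accepting run of exactly $T$ steps in which $X+Y\le U$ always holds.*

*Proof.* Start in state $1$ with the counters $(z,0)$. While the machine stays in $\{1,2\}$, we have $X+5Y=z$. It can only leave with $X=z\bmod5$, and the counters then become $(0,F(z))$. While it stays in $\{3,4\}$, we have $X+Y=F(z)$. It can only leave to state $1$ with the counters $(F(z),0)$. We call this a *pass*. Whenever a run from $(z_0,0)$ is in state $1$, the value $X+5Y$ is therefore a member of the sequence. This proves the first statement.

For the second statement, $U/5+a\le U$ implies $z_\theta\le U$ for all $\theta$. The members before the first $0$ are distinct, so there are at most $U$ of them. By Property 2 of Lemma 7, each has a pass. This pass keeps $X+Y\le U$ and has at most $2U/5+2U+4\le4U$ steps.

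Apart from cycles of length two, the passes for the remainders $0,1,2,4$ visit the states

$$(1,4,1),\qquad(1,3,4,1),\qquad(1,2,3,4,1),\qquad(1,2,4,1).$$

A pass thus has odd length exactly for the remainders $1$ and $4$. By Property 3, we obtain an accepting run of even length at most $T$. We extend it to length $T$ by repeating $1\to4\to1$. ∎

## 4 The Structure of Waste-Free Patterns

We first use vectors as side lengths. They are turned into integers in Subsection 4.3.

### 4.1 The Items

A width is a vector $(t,\sigma,c)\in\mathbb Z\times\mathbb Z^4\times\mathbb Z^2$, and a height is a vector $(t,\sigma)\in\mathbb Z\times\mathbb Z^4$. We call $t$ the *time*, $\sigma$ the *state part* and $c$ the *counter part*. The unit vector of state $q$ is $\chi_q$.

For an edge $e=(q,q')$, let $c_e$ be the smallest counter vector that satisfies its guard. Let $\mathcal B_e$ consist of $(0,0)$ and the unit vectors of those counters that the guard does not fix by an equation. Then $c$ satisfies the guard if and only if $c-c_e$ is a sum of vectors from $\mathcal B_e$. Put

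$$u_e:=(1,\chi_{q'}-\chi_q),\qquad v_e:=(1,\chi_{q'}-\chi_q,\Delta_e),\qquad t_0:=U+1.$$

There is one start item. The other four kinds of items exist for every edge $e=(q,q')$.

| Item | Width | Height |
|---|---|---|
| start item | $(t_0,\chi_1,(z_0,0))$ | $(1,\chi_1)$ |
| row head of $e$ | $(1,\chi_q,c_e)$ | $u_e$ |
| row fillers of $e$ | $(1,0,b)$ for $b\in\mathcal B_e$ | $u_e$ |
| column head of $e$ | $v_e$ | $(1,\chi_{q'})$ |
| column filler of $e$ | $v_e$ | $(1,0)$ |

Four edges have $|\mathcal B_e|=3$, and five have $|\mathcal B_e|=2$. The number of types is therefore $1+4\cdot6+5\cdot5=50$. The sheet has the width and height

$$\mathbf W:=(t_0+T,\chi_1,(0,0)),\qquad \mathbf H:=(1+T,\chi_1).$$

**Definition 9.** Every item is a *vector pattern*. Two vector patterns of equal height may be glued by $\mid$, which adds their widths. Two of equal width may be glued by $/$, which adds their heights. A *tiling* is a vector pattern of width $\mathbf W$ and height $\mathbf H$.

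**Lemma 10.** *If there is an accepting run of $T$ steps in which $X+Y\le U$ always holds, then there is a tiling.*

*Proof.* Let the run be in state $q$ with counters $c$ after $j$ steps. We construct a vector pattern of width $(t_0+j,\chi_q,c)$ and height $(1+j,\chi_q)$. For $j=0$, it is the start item.

Let $e=(q,q')$ be the next edge. The vector $c-c_e$ is a sum of at most $U$ unit vectors from $\mathcal B_e$. Adding zero vectors, we write it as a sum of exactly $t_0+j-1$ vectors from $\mathcal B_e$. We glue the corresponding row fillers and the row head of $e$ side by side. The result has width $(t_0+j,\chi_q,c)$ and can be put on top of the current pattern. The height becomes $(2+j,\chi_{q'})$.

A stack of the column head and $1+j$ column fillers of $e$ has the same height. Gluing it to the side gives the width $(t_0+j+1,\chi_{q'},c+\Delta_e)$, as required. After $T$ steps, we have a tiling. ∎

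### 4.2 Rows and Columns

We now show that every tiling describes a run. The following observation is immediate by induction over Definition 9.

> $(**)$ Fix an item copy in a vector pattern $P$. Then $w(P)$ is a sum of widths of item copies in $P$ that include the fixed one. The same is true for $h(P)$ and heights.

The *mark* of a vector is the sum of the entries of its state part. The *marks* of a vector pattern are the pair formed by the marks of its width and its height. They are $(1,1)$ for the start item, $(1,0)$ for row heads, $(0,1)$ for column heads and $(0,0)$ for fillers. By $(**)$, marks are nonnegative integers, and a vector pattern with the marks $(0,0)$ contains only fillers.

A *row* is any vector pattern with the marks $(1,0)$, and a *column* is any vector pattern with the marks $(0,1)$.

**Lemma 11.**

1. *For every row there is a state $q$ such that its width has the state part $\chi_q$ and all its items are row heads or row fillers of edges leaving $q$.*
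2. *For every column there is a state $q$ such that its height has the state part $\chi_{q}$ and all its items are column heads or column fillers of edges entering $q$.*

*Proof.* We use induction over the row $R$. If $R$ is one item, it is a row head. If $R=R_1/R_2$, both parts are rows of the same width, so the induction hypothesis gives the same $q$ for both.

Let $R=R_1\mid R_2$. Without loss of generality, $R_1$ is a row with some state $q$, and $R_2$ has the marks $(0,0)$. Consider the linear function

$$\varphi_q(t,\sigma):=t+\sigma_q.$$

It vanishes on $u_e$ if $e$ leaves $q$, and it is positive on all other item heights. The induction hypothesis and $(**)$ give $\varphi_q(h(R_2))=\varphi_q(h(R_1))=0$. By $(**)$ again, $\varphi_q$ vanishes on the height of every item of $R_2$. These items are fillers, so they are row fillers of edges leaving $q$. The state part of $w(R_2)$ is then $0$, and the first statement follows.

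For the second statement, exchange widths and heights and use

$$\psi_q(t,\sigma,c):=t-\sigma_q.$$

All items of a column have a width of mark $0$, that is, a width $v_e$ or $(1,0,b)$. Among these, $\psi_q$ vanishes on the $v_e$ for which $e$ enters $q$, and it is positive on the others. The same induction applies. ∎

**Lemma 12.** *If there is a tiling, then there is an accepting run.*

*Proof.* A vector pattern with the marks $(1,1)$ is either the start item, or it has the form $P/R$ or $P\mid C$, where $P$ has the marks $(1,1)$, $R$ is a row and $C$ is a column. The tiling thus arises from the start item by attaching rows and columns one at a time. Consecutive rows have the same width and can be stacked into one row. Consecutive columns can be merged likewise. We obtain vector patterns $P_0,\dots,P_k$, from the start item to the tiling, such that rows and columns are attached alternately.

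The state parts of $w(P_i)$ and $h(P_i)$ are unit vectors for every $i$. This is clear for $i=0$ and $i=k$. Any other $P_i$ has the width of the row and the height of the column attached directly before or after it, so Lemma 11 applies. We say that $P_i$ has the *states* $(q,r)$ if these unit vectors are $\chi_q$ and $\chi_r$.

*Attaching a row.* Let the current states be $(q,r)$. By Lemma 11, the height of the row is a sum of $\mu\ge1$ vectors $u_e$ of edges leaving $q$. In the state part of the new height, the entry for $q$ is $1-\mu$ if $r=q$, and $-\mu$ otherwise. It is nonnegative, so $r=q$ and $\mu=1$. The row therefore has the height $u_e$ of one edge $e=(q,q')$, and the new states are $(q,q')$.

All item heights have time $1$. By $(**)$, every item of the row has height $u_e$ and hence belongs to $e$. The width of the row has mark $1$, so it is the width of one row head of $e$ plus widths of row fillers of $e$. The counter part of the current width thus satisfies the guard of $e$.

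*Attaching a column.* Let the current states be $(q,r)$. The width of the column is a sum of $\mu\ge1$ vectors $v_e$ of edges entering $r$. In the state part of the new width, the entry for $r$ is $1+\mu$ if $q=r$, and $\mu$ otherwise. It is at most $1$, so $q\ne r$ and $\mu=1$. The edge must leave $q$, since otherwise the new state part has a negative entry. The column therefore has the width $v_e$ for $e=(q,r)$. It adds $\Delta_e$ to the counter part, and the new states are $(r,r)$.

The start item and the tiling both have the states $(1,1)$. Hence the sequence begins with a row and ends with a column. Each row verifies the guard of an edge that leaves the current state. The following column performs the update of the same edge, because an edge is determined by its two states. This is a run, and it takes the counters from $(z_0,0)$ to $(0,0)$. ∎

### 4.3 From Vectors to Integers

Let $T^*:=t_0+T$ and $B:=6UT^*+1$. For a vector $x=(t,x_0,\dots,x_{r-1})$, where $r=6$ for widths and $r=4$ for heights, define the linear code

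$$\langle x\rangle:=tB^r+\sum_{i<r}x_iB^i.$$

Call $x$ *regular* if $t\ge1$ and $|x_i|\le Ut$ for all $i$. The sides of all items and of the sheet are regular, and sums of regular vectors are regular. For a regular $x$, the sum in the code has absolute value at most $2UtB^{r-1}\le tB^r/2$. Hence

$$\tfrac12tB^r\le\langle x\rangle\le\tfrac32tB^r.\tag{2}$$

The instance $I$ is obtained by replacing all vectors by their codes, which are positive by (2). In particular, $W=\langle\mathbf W\rangle$ and $H=\langle\mathbf H\rangle$. The profit of an item is its area.

**Lemma 13.** *We have $\mathrm{OPT}(I)=WH$ if and only if there is a tiling.*

*Proof.* The equation holds if and only if there is a perfect pattern of size $W\times H$. By linearity, a tiling yields such a pattern.

For the converse, consider regular widths with a code of at most $W$. By (2), they have time at most $3T^*$. The entries of two such vectors differ by at most $6UT^*<B$, so different vectors have different codes. The same holds for regular heights with a code of at most $H$.

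Now go through a perfect pattern of size $W\times H$ from the leaves to the root. At every gluing, the two glued sides have equal codes and are therefore equal as vectors. Every subpattern is thus a vector pattern. The sides of the root have the codes $W$ and $H$, so they are $\mathbf W$ and $\mathbf H$. ∎

*Proof of Theorem 1.* Membership in PSPACE is Lemma 6. Rotations are covered by adding the rotated types.

For a language in PSPACE and an input word, the instance $I$ has 50 types and can be computed in polynomial time. By Lemmas 7, 8, 10, 12 and 13, the word is in the language if and only if $\mathrm{OPT}(I)=WH$. By (2), every item has a width of at least $B^6/2>\frac32T^*B^4\ge H$. No rotated item fits into the sheet, so rotations do not change the optimum. ∎

*Proof of Corollary 2.* Suppose that the problem with demands is in NP. To certify $\mathrm{OPT}(I)=WH$ in Theorem 1, we give demands of total area $WH$ and a certificate that they can be cut from the sheet. A PSPACE-complete problem is then in NP. ∎

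## 5 A Lower Bound for Approximation

The profits in Section 4 are exponentially large, so a different construction is needed to exclude an FPTAS. Its solutions are L-packings in the sense of Gálvez et al. [8], placed around one large square.

We reduce from Subset Sum with distinct numbers, which is NP-complete [17]. The input consists of integers $0<b_1<\dots<b_m$ with sum $\sigma$ and a target $0\le\tau\le\sigma$. Let

$$\beta_j:=b_1+\dots+b_j,\qquad\Gamma:=\sum_{i=1}^m\beta_{i-1},\qquad M:=\Gamma+\sigma+1,\qquad L:=(m+1)M,$$

where $\beta_0=0$. The sheet has the sides

$$W:=L+mM+\Gamma+\tau,\qquad H:=L+mM+\Gamma+\sigma-\tau.$$

Both are smaller than $L+(m+1)M=2L$. There are three kinds of items:

- the *core* has size $L\times L$ and profit $16m^3$;
- the *tall item* with index $j\in\{0,\dots,m\}$ has size $(M+\beta_j)\times(L+jM)$ and profit $m^2+j$;
- the *flat item* with index $j\in\{0,\dots,m\}$ has size $(L+jM)\times(M+\beta_j)$ and profit $m^2+j$.

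**Lemma 14.** *The optimum is at least $p^*:=18m^3+m^2$ if and only if $\sum_{i\in J}b_i=\tau$ for some set $J$.*

*Proof.* Let $J$ be such a set. Start with the core. For $i=1,\dots,m$, attach one flat item on top and one tall item at the side, taking the flat one first if and only if $i\in J$. The index of each item is the number of earlier items of the other kind. Then tall items never increase the height, and flat items never increase the width. The final size is $W\times H$. Every pair of a tall and a flat item contributes $1$ to the sum of the indices. This sum is $m^2$, and the profit is $p^*$.

Conversely, take a feasible pattern of profit at least $p^*$. Every tall or flat item has an area of at least $LM$, so there are fewer than $4(m+1)$ of them. Their profit is less than $4m(m+1)^2\le16m^3$. Hence the pattern contains a core.

Follow the path from this core to the root. A part attached at the side is narrower than $L$ and contains only tall items. These lie side by side because $H<2L$. Similarly, a part attached on top is a stack of flat items. We may therefore assume that the items are attached to the core one at a time.

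Every tall item adds at least $M$ to the width, so there are at most $m$ of them. The same holds for flat items. Since $(2m-1)(m^2+m)<2m^3+m^2$, there are exactly $m$ of each kind, and their indices sum to at least $m^2$.

Suppose that a tall item with index $j$ is attached after exactly $k$ flat items. The final height is then at least $L+jM+(m-k)M$, which forces $j\le k$. The same holds for flat items. The numbers $k$ of all $2m$ items sum to $m^2$, so $j=k$ for every item.

Let $\Sigma_w$ be the sum of the values $\beta_j$ over the tall items, and let $\Sigma_h$ be this sum over the flat items. Feasibility gives

$$\Sigma_w\le\Gamma+\tau,\qquad\Sigma_h\le\Gamma+\sigma-\tau.\tag{3}$$

Consider the $i$-th tall item and the $j$-th flat item in the order of attachment. This pair contributes $b_j$ to $\Sigma_w$ if the flat item comes first, and $b_i$ to $\Sigma_h$ otherwise. Thus

$$\Sigma_w+\Sigma_h\ge\sum_{i,j=1}^m b_{\min\{i,j\}}=2\Gamma+\sigma.$$

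Both inequalities in (3) are therefore tight, and every pair contributes $b_{\min\{i,j\}}$. As the numbers are distinct, the flat item comes first if $j<i$, and the tall item comes first if $i<j$. Let $J$ be the set of those $i$ for which the $i$-th flat item precedes the $i$-th tall item. Then $\Gamma+\tau=\Sigma_w=\Gamma+\sum_{i\in J}b_i$. ∎

*Proof of Theorem 3.* Run an FPTAS with $\varepsilon=1/(2p^*)$. This takes polynomial time because $p^*=O(m^3)$. The value found is at least $p^*-\frac12$ if the optimum is at least $p^*$, and at most $p^*-1$ otherwise. By Lemma 14, this decides Subset Sum. ∎

## 6 Patterns of Small Depth

The tilings of Section 4 have exponential depth. We show that a small amount of extra height makes such depth unnecessary. The proof follows a path of large subtrees, as is common in the balancing of formulas [5]. Different reductions of the number of guillotine stages can be found in [3, 18].

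**Lemma 15.** *Let $K\ge1$ be an integer and $P$ a pattern with $\nu$ leaves. There is a pattern $P'$ with the same item copies and of depth at most $(2K+2)\log\nu$ such that*

$$w(P')\le w(P),\qquad h(P')\le(1+1/K)^{\log\nu}\,h(P).$$

*Proof.* We use induction on $\nu$. The case $\nu=1$ is trivial.

Walk from the root to a leaf, always entering a child with the larger number of leaves. This gives subpatterns $P_0,\dots,P_r=P$, where $P_0$ is an item and $P_t$ is $P_{t-1}\mid S_t$ or $P_{t-1}/S_t$. The part $S_t$ has $\nu_t\le\nu/2$ leaves. The heights $y_t:=h(P_t)$ are nondecreasing. Let $y:=y_r$. We assign step $t$ to the *phase* $\lceil Ky_{t-1}/y\rceil\in\{1,\dots,K\}$. A nonempty phase consists of consecutive steps $\alpha+1,\dots,\beta$ and satisfies

$$y_{\beta-1}-y_\alpha<y/K.\tag{4}$$

We rebuild the pattern phase by phase, starting from $Q_0:=P_0$. Glue side by side all parts that the phase attaches at the side, and call the result $C$. Stack the other parts of the phase, and call the result $R$. Set $Q_\beta:=(Q_\alpha\mid C)/R$, where an empty $C$ or $R$ is omitted. We claim that

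$$w(Q_\beta)\le w(P_\beta),\qquad h(Q_\beta)\le y_\beta+y/K.$$

Assume these bounds for $\alpha$. The bound on the width follows from $w(P_\alpha)+w(C)\le w(P_\beta)$ and $w(R)\le w(P_\beta)$.

The new height is $\max\{h(Q_\alpha),h(C)\}+h(R)$. Since $h(R)\le y_\beta-y_\alpha$, we have $h(Q_\alpha)+h(R)\le y_\beta+y/K$. Now let $S_t$ be the highest part of $C$, so that $h(C)\le y_t$. The parts of $R$ from steps after $t$ have a total height of at most $y_\beta-y_t$. Those from steps before $t$ have a total height of at most $y_{t-1}-y_\alpha$, which is less than $y/K$ by (4). Hence $h(C)+h(R)\le y_\beta+y/K$, and the claim holds. In particular, the errors of the phases do not add up, and $h(Q_r)\le(1+1/K)y$.

The size of $C$ or $R$ does not depend on the bracketing of its parts. Since $\sum_t\nu_t/\nu\le1$, Kraft's inequality gives bracketings in which $S_t$ has depth at most $\lceil\log(\nu/\nu_t)\rceil$ within its $C$ or $R$.

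Finally, we replace every $S_t$ by the pattern from the induction hypothesis. No width increases, and all heights grow by a factor of at most $(1+1/K)^{\log\nu-1}$. This proves the bounds on the size. The leaf $P_0$ has depth at most $2K$. A leaf from $S_t$ has depth at most

$$2K+1+\log(\nu/\nu_t)+(2K+2)\log\nu_t\le(2K+2)\log\nu,$$

where we have used $\log(\nu/\nu_t)\ge1$. ∎

## 7 The Algorithm

We choose the parameters

$$K:=\lceil4\ell/\varepsilon\rceil,\qquad D:=(2K+2)\ell,\qquad\eta:=1/\lceil4D/\varepsilon\rceil.$$

Let $\gamma_0:=1$ and $\gamma_{i+1}:=\lfloor(1+\eta)\gamma_i\rfloor+1$. The intervals $[\gamma_i,\gamma_{i+1})$ are called *classes*. Two integers in the same class differ by a factor of at most $1+\eta$.

The procedure Reduce takes a set of patterns. It first deletes those that do not fit into $W\times(1+\varepsilon)H$. For every pair of a height class and a profit class, it then keeps only one pattern of smallest width.

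> **Algorithm 1.**
> 1. Let $G_1$ be the result of applying Reduce to the $n$ items.
> 2. For $i=1,\dots,D-1$, set
> $$G_{i+1}:=\mathrm{Reduce}\big(G_i\cup\{A\mid A',\ A/A' : A,A'\in G_i\}\big).$$
> 3. Return a pattern of largest profit in $G_D$.

A pattern is stored as its width, height and profit, its last operation, and pointers to its two parts. The case $A=A'$ is allowed because the supply of items is unlimited.

For the analysis, apply Lemma 15 to an optimal pattern. It has $\log\nu\le\log(WH)\le\ell-1$. We obtain a pattern $P^*$ of profit $\mathrm{OPT}(I)$ and depth less than $D$ with

$$w(P^*)\le W,\qquad h(P^*)\le e^{\ell/K}H\le e^{\varepsilon/4}H.$$

**Lemma 16.** *Let $1\le i\le D$, and let $P$ be a subpattern of $P^*$ of depth less than $i$. Then $G_i$ contains a pattern $A$ with*

$$w(A)\le w(P),\qquad h(A)\le(1+\eta)^ih(P),\qquad p(A)\ge(1+\eta)^{-i}p(P).$$

*Proof.* We use induction on $i$. The set that is reduced to $G_i$ contains a pattern $\bar A$ that satisfies the three bounds with the exponent $i-1$. For $i=1$, this is $P$ itself. If $i>1$ and $P$ is an item, we take its representative in $G_{i-1}$. Otherwise, we glue the representatives of the two parts of $P$ in the same way as in $P$. Sums and maxima preserve the bounds.

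We have $w(\bar A)\le W$ and

$$h(\bar A)\le(1+\eta)^De^{\varepsilon/4}H\le e^{\varepsilon/2}H\le(1+\varepsilon)H.$$

So $\bar A$ fits into the enlarged sheet. The pattern that Reduce keeps for its two classes is not wider than $\bar A$. Its height and profit differ from those of $\bar A$ by a factor of at most $1+\eta$. ∎

*Proof of Theorem 4.* All patterns in $G_D$ fit into the enlarged sheet. By Lemma 16, one of them has a profit of at least

$$(1+\eta)^{-D}\,\mathrm{OPT}(I)\ge e^{-\varepsilon/4}\,\mathrm{OPT}(I)\ge(1-\varepsilon)\,\mathrm{OPT}(I).$$

A pattern that fits has at most $2WH$ leaves, so its height and profit are at most $2^\ell$. Only $O(\ell/\eta)=O(\ell^3/\varepsilon^2)$ classes are needed, and $|G_i|\in O(\ell^6/\varepsilon^4)$. The $O(\ell^2/\varepsilon)$ rounds therefore create $O(\ell^{14}/\varepsilon^9)$ patterns in total. The classes of each pattern and of each input item are found by binary search in $O(\log(\ell/\varepsilon))$ operations. All numbers have polynomial length. ∎

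**Remark 17.** If both sides may be enlarged by $1+\varepsilon$, no profit has to be lost. Let Reduce keep a pattern of largest profit for every pair of a width class and a height class. The proof of Lemma 16 then gives $w(A)\le(1+\eta)^iw(P)$, $h(A)\le(1+\eta)^ih(P)$ and $p(A)\ge p(P)$. The algorithm returns a profit of at least $\mathrm{OPT}(I)$ within the same running time.

## 8 Concluding Remarks

The hardness of UGC comes from the alternation of rows and columns: each side of a rectangle decides what may be added to the other side. Fifty item types suffice to keep this going for exponentially many steps. With slack in one direction, the steps can be reordered into few phases, and a short sequence of gluing rounds finds a near-optimal solution.

Several questions remain. The problem is polynomial for two types [2], and our results say nothing about $3\le n\le49$. The reduction of Section 4 needs an unbounded number of stages, so it does not cover the case where the numbers of types and of stages are both fixed. The reduction of Section 5 needs an unbounded number of types, and it is possible that UGC has an FPTAS without enlargement for every fixed $n$. Finally, it would be useful to reduce the exponents in Theorem 4 far enough for applications in column generation.
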